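\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Nfr}{\cN^{\mathrm{fr}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Global moduli and Hodge bundles of all Donagi--Wendland threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
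Donagi, Macerato and Sharpe described the moduli of the ten Donagi--Wendland orbifolds with $h^{2,1}=3$ and showed that their Hodge bundles have finite order. We prove finite order for all 35 types, on the whole component of the moduli stack of smooth Calabi--Yau threefolds that contains any given projective crepant resolution. For the 14 simply connected types, every deformation is a crepant resolution of an explicit complete intersection. These complete intersections form a global quotient stack, whose Picard group is finite in 13 cases and has rank one in the remaining case. On this stack the 144th power of the Hodge bundle is trivial, and 144 is the least exponent that works for all 14 types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of Calabi--Yau threefolds carries the Hodge line bundle $\lambda$ of holomorphic volume forms, whose curvature is the Weil--Petersson form. Arguments from conformal field theory \cite{GHKSST} predict that this form has a global K\"ahler potential. That is the case whenever $\lambda$ has finite order.

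Donagi, Macerato and Sharpe \cite{DMS} tested the prediction on the orbifolds
\[
X=Y/G,\qquad Y=E_1\times E_2\times E_3 .
\]
Here the $E_i$ are elliptic curves, and $G$ is a finite group whose linear part is the group $(\Z/2)^2$ of even sign changes. The classification of Donagi and Wendland \cite{DW}, with one identification from \cite{FRTV}, has 35 types. For the ten types with $h^{2,1}=3$, it is shown in \cite{DMS} that the moduli stack of $X$ is a quotient of a product of three upper half planes, that its Picard group is finitely generated, and that $\lambda^{12}$ is trivial. See \cite{Sh} for a recent survey.

The other 25 types have between 5 and 19 moduli. Their general deformation is not birational to a member of the three-dimensional family of orbifolds, so a different method is needed. Let $\Xb$ be any projective crepant resolution of $X$, and let $M_{\Xb}$ be the connected component of the moduli stack of smooth projective Calabi--Yau threefolds that contains it.

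\begin{thm}\label{A}
For each of the 35 types and each $\Xb$, the Hodge bundle has finite order on $M_{\Xb}$. In particular, the Weil--Petersson metric on $M_{\Xb}$ has a global K\"ahler potential.
\end{thm}

The main case is that of the 14 simply connected types. There the theorem comes from a global description of the moduli, in terms of the three pencils induced by the projections $Y\to E_i$.

\begin{thm}\label{B}
Let $X$ be simply connected, and fix $\Xb$. Let $V$ be the affine space of complete intersections $Z_v$ defined in Section \ref{equations}, with its group $H$ of coordinate changes. There is an invariant open set $V^\circ\subset V$ with the following properties.
\begin{enumerate}
\item Every threefold in $M_{\Xb}$ is a crepant resolution of some $Z_v$ with $v\in V^\circ$, and all these $Z_v$ occur. The stack $M_X:=[V^\circ/H]$ has dimension $h^{2,1}$ and classifies these $Z_v$ together with their unordered triple of pencils.
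\item The group $\Pic(M_X)$ is finitely generated. It has rank one for type {\rm(1-8)} and is finite for the other 13 types.
\item An explicit product of powers of resultants and discriminants trivializes $\lambda^{144}$ on $M_X$. For type {\rm(0-2)} the order of $\lambda$ is exactly $144$.
\end{enumerate}
\end{thm}

Our Picard groups are algebraic. Those of \cite{DMS} are analytic, and their computation is not used here.

Several of these families have been studied individually. Type (0-2) deforms to Schoen's fiber product \cite{Sch,DW}. Six types are covered by the product of a K3 surface and an elliptic curve; such threefolds are classified in \cite{HK}. For them Theorem \ref{A} follows quickly from Borcherds' theorem on Enriques surfaces \cite{Bor,Pap}. On loci of Borcea--Voisin threefolds, related automorphic forms were constructed by Yoshikawa and by Ma and Yoshikawa; see \cite{MY}. Our formulas are in the spirit of Kawaguchi, Mukai and Yoshikawa \cite{KMY}, who express Borcherds' form through resultants. Complete intersection models of toroidal orbifolds appear in \cite{BGR}. The main difficulty below is to show that our equations account for \emph{every} smooth deformation. For this we rely on Wilson's work on the K\"ahler cone \cite{W1,W2}.

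Theorem \ref{A} does not extend to all Calabi--Yau threefolds, as we show in Section \ref{open}.

\section{The moduli spaces}

\subsection{Notation and terminology}
We work over $\C$. A Calabi--Yau threefold $W$ is smooth and projective, with $K_W$ trivial and $H^1(\cO_W)=0$. Thus $\Pic W=H^2(W,\Z)$. Deformations are unobstructed, so $M_{\Xb}$ is smooth and irreducible. It need not be separated. A \emph{chart} is an \'etale map from a smooth irreducible variety carrying a polarized family. ``Locally'' on an algebraic base refers to the \'etale topology. A \emph{trident} is the singularity $d^2=abc$, that is, $\C^3/(\Z/2)^2$.

As in \cite{DW}, we may assume that $G$ contains no nonzero translation along a single $E_i$. Then $G$ is an elementary abelian $2$-group. Until Section \ref{covers}, $X$ is simply connected.

\subsection{The orbifolds as abelian covers}
Let $G_i$ be the image of $G$ in the automorphism group of the curve $E_i$, and put $m_i=8/|G_i|\in\{1,2,4\}$. Let $x_i$ denote a pair of homogeneous coordinates on $E_i/G_i\cong\PP^1$. Then
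\[
X\longrightarrow P:=(\PP^1)^3
\]
is Galois with group $A=(G_1\times G_2\times G_3)/G$. We write $D_i$ for the pullback of $\cO(1)$ from the $i$-th factor, and $D=D_1+D_2+D_3$.

The group $G_i$ contains $4/m_i$ reflections $z\mapsto c-z$. The fixed points of a reflection $\rho$ map onto the zeros of a binary form $p_\rho(x_i)$ of degree $m_i$. Divide the reflections into classes according to their image $\alpha\in A$. A class has at most one member in each direction $i$. We call it a \emph{single}, a \emph{pair} or a \emph{triple}, according to its size. Its branch divisor has equation $f_\alpha=\prod_{\rho\in\alpha}p_\rho$.

A pair produces elliptic curves of $A_1$ singularities. A triple produces rational curves of $A_1$ singularities that meet in tridents. Table \ref{types} is read off from the lists of twisted sectors in \cite[Table 1]{DW}: the pairs are the sectors that contribute to $h^{2,1}$. Pairs and singles are listed by their directions.

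\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|l|l|c}
Type&$(m_1,m_2,m_3)$&Triples&Pairs&Singles&$h^{2,1}$\\ \hline
(0-1)&$(4,4,4)$&1&&&3\\
(2-9)&$(2,2,2)$&2&&&3\\
(4-1)&$(1,1,1)$&4&&&3\\
(1-6)&$(2,2,4)$&1&12&&7\\
(3-3)&$(1,1,2)$&2&12, 12&&5\\
(2-6)&$(1,2,2)$&1&12, 13&1&7\\
(3-1)&$(1,1,1)$&1&12, 13, 23&1, 2, 3&6\\
(0-2)&$(4,4,2)$&0&13, 23&&19\\
(2-10)&$(2,2,1)$&0&13, 13, 23, 23&&11\\
(1-2)&$(2,2,2)$&0&12, 13, 23&&15\\
(3-6)&$(1,1,1)$&0&12, 12, 13, 13, 23, 23&&9\\ \hline
(2-13)&$(1,1,4)$&1&12, 12, 12&&9\\
(2-4)&$(1,1,2)$&0&12, 12, 13, 23&1, 2&11\\
(1-8)&$(2,1,4)$&0&12, 12, 23&2&15
\end{tabular}
\medskip
\caption{The simply connected types.}\label{types}
\end{table}

Let $e_1,e_2,e_3$ be the basis of $\Z^3$. Give $x_i$ degree $e_i$ if $m_i$ is even, and degree $2e_i$ if $m_i=1$. For each class introduce a variable $w_\alpha$ of degree $\frac12\deg f_\alpha$. This grading defines an action of $(\C^*)^3$ on the space of all $(x,w)$ with every $x_i\ne0$. Let $T$ be the image torus and $\mathbb T$ the quotient. Then $X\subset\mathbb T$ is given by
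\begin{equation}\label{galois}
w_\alpha^2=f_\alpha(x).
\end{equation}
Indeed, \eqref{galois} defines the largest abelian cover of exponent two with these branch data \cite{Par}, so it covers $X$. Every class acts by $-1$ on the volume form, so a relation in $A$ among distinct classes involves at least four of them. At most three branch divisors pass through any point of $P$. Hence the cover of $X$ is \'etale, and it is trivial because $X$ is simply connected. We also see that
\begin{equation}\label{four}
\text{a nontrivial element of $T$ with a fixed point negates at least four of the $w_\alpha$.}
\end{equation}

\subsection{The space of equations}\label{equations}
We call the first eleven types in Table \ref{types} \emph{Galois types}. For them $V$ parametrizes the equations \eqref{galois} with the following right hand sides.
\begin{itemize}
\item For a pair $ij$, the form $f_\alpha(x_i,x_j)$ is arbitrary of bidegree $(m_i,m_j)$.
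\item For a triple, $f_\alpha=t_{\alpha1}t_{\alpha2}t_{\alpha3}$, where the $t_{\alpha i}(x_i)$ are arbitrary of degree $m_i$. The three factors are part of the data.
\item For a single in direction $i$, we write the equation as $y_i^2=\ell_i(x_i)$, with $\ell_i$ an arbitrary linear form.
\end{itemize}
For the three \emph{special types} we do the same, except that the equations of the pairs $12$ are replaced by
\begin{equation}\label{block}
\begin{array}{lll}
\text{(2-13)}:&q_k(w_1,w_2,w_3)=f_k(x_1,x_2),&k=1,2,3,\\
\text{(2-4)}:&q_k(w_1,w_2,y_1y_2)=f_k(x_1,x_2),&k=1,2,\\
\text{(1-8)}:&q_k(w_1,w_2,y_2x_1)=f_k(x_1,x_2),&k=1,2.
\end{array}
\end{equation}
The $q_k$ are quadratic forms in which every term involves some $w$. We call \eqref{block} \emph{diagonal} if $q_k=c_kw_k^2$. Let $Q$ be the resultant of the forms $q_k|_{y=0}$. Let $R$ be the resultant on $\PP^1\times\PP^1$ of $(f_1,f_2,f_3)$, $(f_1,f_2,\ell_1\ell_2)$ or $(f_1,f_2,\ell_2)$, respectively.

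Let $V'\subset V$ be the open set where all the forms are nonzero and, for the special types, $QR\ne0$. For $v\in V'$ the equations define $Z_v\subset\mathbb T$, finite and flat over $P$. The direct image of $\cO_{Z_v}$ is a sum of line bundles independent of $v$. We have $X=Z_{v_0}$ for some $v_0\in V'$.

For general $v$ the variety $Z_v$ is \emph{ordinary}, in the following sense. The torus $T$ acts freely over it. Its only singularities are the $A_1$ curves where two factors of a triple vanish, and the tridents where all three vanish. This is an open condition, and it holds for general diagonal equations, whose branch divisor has normal crossings.

Let $H$ be the group of automorphisms of $V\times\mathbb T$ generated by:
\begin{itemize}
\item linear substitutions in each $x_i$, and rescalings of the $w_\alpha$;
\item rescalings of the factors of a triple by scalars with product one;
\item permutations of the directions and classes that preserve the degrees;
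\item for \eqref{block}, invertible linear combinations of the equations, and invertible substitutions replacing the $w_k$ by linear combinations of the arguments of $q_k$, followed by reduction modulo $y_i^2=\ell_i$.
\end{itemize}
For the Galois types, $\dim V-\dim H=3+\sum_{\text{pairs }ij}m_im_j$. For the special types this difference is $39-30$, $34-23$ and $38-23$. In all cases, therefore,
\begin{equation}\label{dim}
\dim V-\dim H=h^{2,1}.
\end{equation}

\subsection{The plan}
Consider the stack of Calabi--Yau threefolds with three divisor classes, and let $\cN$ be the connected component of $(\Xb;D_1,D_2,D_3)$. It is a covering space of $M_{\Xb}$, so it is smooth and irreducible. A point of $\cN$ is \emph{framed} if each complete linear system $|D_i|$ is a pencil without base points. These pencils then have connected fibers. Let $\Nfr$ be the framed locus. In Sections \ref{auts}--\ref{crepant} we show that it is open and that there are surjections
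\[
M_{\Xb}\longleftarrow\Nfr\longrightarrow M_X=[V^\circ/H].
\]
In Section \ref{picard} we trivialize a power of $\lambda$ on the right and carry the result to the left.

\section{Isomorphisms and local deformations}\label{auts}

For a special type, the equations not involving $x_3$ define a surface $S_v$ of degree four over $\PP^1\times\PP^1$. The map $Z_v\to S_v\times\PP^1$ is Galois with group $(\Z/2)^n$, where $n=2$ for (2-4) and $n=1$ otherwise. It adjoins square roots of the forms $g_1,\dots,g_n$ that involve $x_3$. The $j$-th root is a section of $L_j\boxtimes\cO(m_3/2)$, where $L_j$ is a Weil divisor class on $S_v$ and $2L_j$ is pulled back from $\PP^1\times\PP^1$. Adjunction gives $\sum L_j=-K_{S_v}$. The next lemma recognizes these surfaces.

\begin{lem}\label{surface}
Let $S\to\PP^1\times\PP^1$ be finite of degree four. Suppose that $S$ has only rational double points and that both projections have connected fibers.
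\begin{enumerate}
\item[(a)] If $-2K_S\sim D_1+D_2$, then $S$ is given by the first line of \eqref{block}, with $QR\ne0$.
\item[(b)] If $-2K_S\sim D_2$, then $S$ is given by $y_2^2=\ell_2$ and the last line of \eqref{block}, with $QR\neq0$.
\end{enumerate}
The same holds locally in flat families over a smooth base.
\end{lem}

\begin{proof}
Let $p$ be the first projection. The class $-K$ is $p$-ample of degree two, so $S$ is embedded as a conic bundle in the projectivization of $\cE=p_*\cO(-K)$. There is an exact sequence
\[
0\to\cO(-e)\to\Sym^2\cE\to p_*\cO(-2K)\to0 .
\]
Higher direct images vanish, and Riemann--Roch gives $\chi(-K)=1+K^2$ and $\chi(-2K)=1+3K^2$.

(a) Here $K^2=2$, so $\deg\cE=0$. Since $(-K-D_1)D_2<0$, we have $H^0(\cE(-1))=0$. Hence $\cE=\cO^3$ and $e=2$. Twisting by $\cO(-1)$ gives $H^0(D_2)\cong H^1(\cO(-3))$. The bilinear forms that lie in $\Sym^2H^0(-K)$ are therefore the kernel of the perfect pairing
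\[
H^0(\cO(1))\otimes H^1(\cO(-3))\to H^1(\cO(-2)).
\]
A basis $f_1,f_2,f_3$ of this kernel has no common zero, because the pairing has rank two. Write $f_k=q_k(w)$, where $w$ is a basis of $H^0(-K)$. Then $w$ defines a finite morphism onto $\PP^2$. So the $q_k$ have no common zero either.

(b) Here $K^2=0$. Since $h^0(-2K)=2$, we get $h^0(-K)=1$ and $h^1(-K)=0$. Hence $\cE=\cO\oplus\cO(-1)^2$ and $e=4$. Let $y$ span $H^0(-K)$, let $y^2,z$ be a basis of $H^0(D_2)$, and complete $yx_1$ by $w_1,w_2$ to a basis of $H^0(\cE(1))$. The image $\xi\in H^1(\cO(-4))$ of $z$ is nonzero. The binary quadrics that annihilate $\xi$ form a pencil $\langle p_1,p_2\rangle$, and we obtain relations $p_k(x_1)z=q_k(w_1,w_2,yx_1)$.

If $p_1,p_2$ had a common linear factor $m$, then $m\xi=0$. So $mz$ would lie in $H^0(\Sym^2\cE\otimes\cO(1))$ and be divisible by $y$. This is impossible, since the curve $y=0$ dominates the $x_1$-line and misses $z=0$. Thus $R\ne0$. On that curve $(w_1:w_2)$ is then a morphism onto $\PP^1$, and $Q\ne0$ follows. Finally, move the terms containing $y^2$ to the other side of the equations.

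In both cases $S$ embeds in the surface defined by the equations. Both surfaces are flat of degree four over $\PP^1\times\PP^1$, so they are equal. All cohomology groups used have constant dimension, so the construction works in families.
\end{proof}

\begin{lem}\label{iso}
Let $v,v'\in V'$, with $Z_v$ and $Z_{v'}$ normal. Every isomorphism $Z_v\to Z_{v'}$ that permutes the three pencils is induced by a unique element of $H$.
\end{lem}

\begin{proof}
For a Galois type, the deck group over $P$ and the branch divisor of each of its elements are intrinsic. They determine the forms and the $w_\alpha$ up to order and scale.

For the special types, the Stein factorizations of the projections to the factors $12$, $13$, $23$ have degrees $(4,1,1)$, $(4,2,2)$ and $(4,1,2)$, respectively. So only the permutations in $H$ can occur, and $S_v$ is intrinsic. So are the divisors $g_j=0$ and the classes $L_j$, up to order. Each $y_i$ spans the sections of one $L_j$. The $w_k$ complete the monomials in $x,y$ to a basis of $H^0(-K)$, or of $H^0(D_1-K)$ for (1-8). The equations \eqref{block} are a basis of the relations of their degree, modulo $y_i^2=\ell_i$.

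In either case two sets of choices differ by an element of $H$. A change of choices that fixes $v$ and induces the identity on $Z_v$ comes from $T$, and so is trivial in $H$.
\end{proof}

\begin{prop}\label{local}
The locus $\Nfr$ is open and dense in $\cN$. Its general point is a crepant resolution of an ordinary $Z_v$.
\end{prop}

\begin{proof}
We resolve the $Z_v$ simultaneously for $v$ near $v_0$. Near the rational singular curves of $X$, the equations keep the local form $w^2=ab$ or $w^2=abc$. So the resolution $\Xb\to X$ extends there.

An elliptic singular curve in direction $k$ lies over a node of $(E_i\times E_j)/G$, and the map from $X$ to this surface is smooth along it. The surface deforms flatly with $v$, as the Stein factorization of $Z_v\to\PP^1\times\PP^1$, and the map remains smooth near the curve. After a finite base change we resolve the deformed nodes simultaneously and pull back.

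We obtain a smooth deformation of $\Xb$ over a finite cover of an analytic neighborhood of $v_0$. The variety $Z_v$ is recovered from its resolution and the $D_i$. By Lemma \ref{iso}, the fibers of the map to the Kuranishi space of $\Xb$ have dimension at most $\dim H$. By \eqref{dim}, its image contains an open set.

Semicontinuity now gives $h^0(D_i)\ge2$ on all of $\cN$. So $h^0(D_i)=2$ near a framed point, the sections extend, and $\Nfr$ is open. Being a resolution of an ordinary $Z_v$ over $P$ is a constructible condition. It holds on an analytic open set, hence generically.
\end{proof}

\section{Global geometry of $M_X$}

Let $\cW\to U$ be a chart of $\Nfr$. Locally on $U$ the pencils define a map $\cW\to P\times U$. Let $\cZ\to P\times U$ be its Stein factorization. By Kawamata--Viehweg vanishing for the multiples of $D$, the family $\cZ\to U$ is flat and its formation commutes with base change. Its fibers $Z_t$ are normal, and $W_t\to Z_t$ is a crepant resolution.

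\begin{thm}\label{structure}
Locally on $U$ there is a morphism $v:U\to V'$ such that $\cZ$ is the family $Z_{v(t)}$.
\end{thm}

\begin{proof}
By Proposition \ref{local}, the geometric generic fiber is an ordinary $Z_v$. Its deck transformations over $P$ act on $\cZ$, locally on $U$. Indeed, over a general point of $P$ the cover is \'etale near a given $t\in U$, and we may split it into sections. A deck transformation is determined by the image of one section. It is therefore defined over $\C(U)$, and it extends to $\cZ$ by normality.

\emph{Galois types.} Now $\cZ\to P\times U$ is a normal $A$-cover of a smooth variety. By \cite[Theorem 2.1]{Par} it is given, locally on $U$, by \eqref{galois}, where the $f_\alpha$ are equations of its branch divisors. No branch divisor contains a fiber $P\times\{t\}$, since $Z_t$ is reduced. So $f_\alpha(t)\ne0$ for every $t$. For a triple, $f_\alpha(t)$ lies on the cone over the Segre variety for general $t$, hence for all $t$. Its factors can thus be chosen locally.

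\emph{Special types.} The quotient of $\cZ$ by $(\Z/2)^n$ is $\cS\times\PP^1$, where $\cS$ is normal and finite over $\PP^1\times\PP^1\times U$. This holds because both are normalizations of $P\times U$ in the same field. Each $S_t\times\PP^1$ is a quotient of $Z_t$, so $S_t$ is normal with rational singularities. As above, the forms $g_j$ extend over $U$ and are nonzero for every $t$. The $L_j$ extend as Weil divisor classes on $\cS$. The fibers are integral, so locally on $U$ the relation $\sum L_j=-K_{\cS/U}$ and the formulas for $2L_j$ persist. We claim that $K_{\cS/U}$ is Cartier.

First, the pullback of $L_j$ to $\cZ$ is Cartier. This holds on the generic fiber, where $T$ acts freely. The resulting line bundle on the generic fiber of $\cW$ extends to the smooth variety $\cW$. Its square comes from $P\times U$, so it descends to $\cZ$ by the base point free theorem. The descended bundle represents the pullback of $L_j$, again because the fibers are integral.

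Locally on $\cS$, trivializations of the $2L_j$ define a normal $\{\pm1\}^n$-cover $\cS'\to\cS$, \'etale in codimension one. Let $\cZ'$ be defined over $\cS'\times\PP^1$ by the equations $u_j^2=g_j$. It is normal, since the branch divisor is reduced. Locally on $U$ we have $\cZ=\cZ'/\{\pm1\}^n$, where the $j$-th sign also acts on $u_j$. The cover $\cZ'\to\cZ$ is the one defined by the pullbacks of the $L_j$. These are Cartier, so the action on $\cZ'$ is free.

Suppose that the element whose only minus sign is in position $j$ fixed a point $s\in\cS'$. The form $g_j$ has a zero on $\{s\}\times\PP^1$, and a point of $\cZ'$ above that zero would be fixed. So no such element has a fixed point. As $n\le2$, all stabilizers on $\cS'$ lie in the kernel of the product character. This says that $\sum L_j$ is Cartier, and proves the claim.

Thus $S_t$ has rational double points, and Lemma \ref{surface} gives its equations. For (2-4), the sections $y_1,y_2$ of the $L_j$ extend to $\cS$ without vanishing on any fiber. We take $w_3=y_1y_2$ in part (a) of the lemma, and $w_3^2=\ell_1\ell_2$ as the third relation. Adjoining the $u_j$ gives the equations of $\cZ$.
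\end{proof}

The choices in this proof are those listed in Lemma \ref{iso}. So the local maps glue to a morphism $\Nfr\to[V'/H]$. Let $V^\circ\subset V'$ be the set of points in its image.

\begin{cor}\label{openness}
The set $V^\circ$ is open, and $H$ acts on it with finite stabilizers.
\end{cor}

\begin{proof}
A stabilizer is a linear algebraic group acting faithfully on a variety that is not uniruled. Hence it is finite. A given $Z_v$ has at most countably many projective crepant resolutions, so by the local Torelli theorem it occurs for only countably many $t\in U$. Thus $H\times U\to V$ is quasi-finite. Both sides are smooth, and they have the same dimension by \eqref{dim}. So the map is open.
\end{proof}

\section{Crepant resolutions and the global geometry of $M_{\Xb}$}\label{crepant}

\subsection{Every deformation can be framed}
An \emph{elliptic quasi-ruled surface} is either a $\PP^1$-bundle over a smooth elliptic curve, or a conic bundle over such a curve all of whose fibers are line pairs. Its normalization is a $\PP^1$-bundle over that curve or over an \'etale double cover of it. We use the following theorem of Wilson \cite{W1,W2}; see also \cite{W3}.

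\medskip
\noindent\emph{The ray of a primitive birational contraction of a Calabi--Yau threefold is represented by a curve on every small deformation, unless the contraction maps an elliptic quasi-ruled surface onto its base.}
\medskip

\begin{lem}\label{signs}
Let $(W;D_1,D_2,D_3)$ lie in $\cN$. Let $\Xi\subset W$ be an elliptic quasi-ruled surface, and $\gamma$ a line in one of its fibers. Then no two of the numbers $D_i\cdot\gamma$ have strictly opposite signs.
\end{lem}

\begin{proof}
Put $a(L)=L\cdot\gamma$. The rational intersection form on the normalization of $\Xi$ is a hyperbolic plane. So there is a linear form $b$ with
\[
\Xi\cdot L\cdot L'=a(L)b(L')+a(L')b(L)\qquad\text{for all }L,L'\in H^2(W,\Q).
\]
By parallel transport in $\cN$, we regard this as an identity on $\Xb$. Suppose that $a(D_1)>0>a(D_2)$; the argument is symmetric in the directions. From $D_i^2=0$ we get $a(D_i)b(D_i)=0$. Hence $b(D_1)=b(D_2)=0$.

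Choose $D'=\sum c_iD_i$ with all $c_i>0$ and $a(D')=0$. The form $D'\cdot L\cdot L'$ is nondegenerate. Indeed, $H^2(\Xb,\Q)$ is spanned by the $D_i$ and the exceptional divisors. The form is nondegenerate on the span of the $D_i$. The exceptional divisors are orthogonal to this span and to each other, and have negative squares. If $b(D_3)=0$, the nonzero class $\Xi$ would be in the kernel. Therefore $b(D_3)\ne0$ and $a(D_3)=0$.

By Table \ref{types}, some pair or triple involves direction $3$. Fix one, with members $\rho_i$. Let $F_{ij}$ be the sum of the exceptional divisors over the curves $p_{\rho_i}=p_{\rho_j}=0$. Let $B_i$ be the strict transform of the reduced divisor $p_{\rho_i}=0$. The local toric description of $\Xb$ gives
\[
2B_i=m_iD_i-\sum_{j\ne i}F_{ij},\qquad B_iB_j=0,\qquad F_{ij}D_i=F_{ij}D_j=0\qquad(i\neq j),
\]
where the indices range over the directions of the class.

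Let $j\ne3$ be such a direction. The relation $\Xi F_{j3}D_j=0$ gives $b(F_{j3})=0$, and $\Xi F_{j3}D_3=0$ gives $a(F_{j3})=0$. So $a(B_3)=0$ and $b(B_3)\ne0$. Now $\Xi B_jB_3=0$ gives $a(B_j)=0$. For a pair this says $a(D_j)=0$. For a triple it says $m_1a(D_1)=a(F_{12})=m_2a(D_2)$. Both contradict our assumption.
\end{proof}

\begin{prop}\label{limit}
Let $\cW\to C$ be a projective family in $\cN$ over a smooth curve, framed away from a point $0$. Locally near $0$ there is a framed family $\cW'\to C$ with $W'_0\cong W_0$, and a birational map $\cW\dashrightarrow\cW'$ that is an isomorphism in codimension one and an isomorphism of framed families away from $0$.
\end{prop}

\begin{proof}
We may assume that every line bundle on $W_0$ extends to $\cW$. Consider an extremal ray over $C$ that is negative on $D$ or on some $D_i$. These divisors are effective and $K_{\cW/C}$ is trivial, so the cone theorem provides a contraction $\cW\to\mathcal Y$. All contracted curves lie in $W_0$. Hence the contraction is small, and it restricts to a primitive birational contraction of $W_0$. By Wilson's theorem its exceptional locus is an elliptic quasi-ruled surface $\Xi$.

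Its flop is again smooth over $C$, with central fiber isomorphic to $W_0$. This is the elementary transformation of \cite{W3}, and we recall the argument. Let $t$ be a coordinate on $C$. Let $u$ be a local function on $\mathcal Y$ that restricts to a coordinate on the image of $\Xi$. The map $(u,t)$ is smooth on $\cW$ along $\Xi$, because $u$ is smooth on the normalization of $\Xi$. So $\mathcal Y$ is locally a family of rational double points $z^2=g(x,y,u,t)$. The involution $z\mapsto-z$ acts as $-1$ on the local class group. As in \cite{Kol}, the flop is therefore obtained locally by composing $\cW\to\mathcal Y$ with this involution. It is thus smooth over $C$. Both central fibers are the unique crepant resolution of an equisingular curve of rational double points.

Run the minimal model program with scaling for the big divisor $D$ over $C$. It terminates by \cite[Corollary 1.4.2]{BCHM}. The result is a smooth family $\cW'$ in $\cN$ on which $D$ is nef, with $W'_0\cong W_0$. If some $D_i$ were not nef, it would be negative on a ray as above. By Lemma \ref{signs}, $D$ would be negative on that ray too. So every $D_i$ is nef.

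When the canonical class is relatively trivial, a relatively nef divisor that is semiample on the generic fiber is relatively semiample. This is a case of Kawamata's theorem \cite[Theorem 1.1]{Fuj}. So $D_i$ defines a map with connected fibers from $\cW'$ to a normal surface over $C$. The general fiber of this surface is $\PP^1$. Its central fiber is integral, because $W'_0$ is, and so it is also $\PP^1$. The class $D_i$ is the pullback of $\cO(1)$ away from $0$, hence everywhere. Thus $W_0'$ is framed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Lift a point of $M_{\Xb}$ to $\cN$, and choose a curve through it that meets $\Nfr$. Proposition \ref{limit} shows that the threefold admits a framing in $\cN$. The rest is Theorem \ref{structure}, Corollary \ref{openness}, Lemma \ref{iso} and \eqref{dim}.
\end{proof}

\subsection{Singularities that cannot occur}

\begin{lem}\label{forbidden}
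Let $v\in V^\circ$. Let $p\in Z_v$ be a point at which no triple has all three factors zero. Then $p$ is not a node, the quotient of a node by $-1$, or a trident.
\end{lem}

\begin{proof}
Let $W\to Z_v$ be a resolution in $\Nfr$. The crepant resolutions of the three singularities are toric. Over a node or a trident, $W$ contains a smooth rational curve with normal bundle $\cO(-1)^2$; the four resolutions of a trident are listed in \cite[\S5.1]{DMS}. Over the quotient of a node, it contains $\PP^1\times\PP^1$ with normal bundle $\cO(-2,-2)$.

In each case $H^1$ of the normal bundle vanishes. By Kodaira's stability theorem \cite{Kod}, the submanifold persists in all nearby $W_t$. It keeps its normal bundle, and $D$ contracts it to a point near $p$. But for general $t$ the variety $Z_t$ is ordinary. Near $p$, every nontrivial fiber of $W_t\to Z_t$ is then a rational curve with normal bundle $\cO\oplus\cO(-2)$. This is a contradiction.
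\end{proof}

\section{Picard groups and Hodge bundles}\label{picard}

\subsection{Units on $V^\circ$}
Let $\Sigma_{ij}$ be the surface defined by the equations of the pairs $ij$ and of the single in direction $j$, if there is one. We take it before dividing by finite stabilizers in $T$, and view it as a family of curves over the $x_i$-line. When $y_i$ occurs in these equations, we use it as a local parameter near $\ell_i=0$. In the cases we need, define a binary form $\delta_{ij}(x_i)$ as follows.
\begin{enumerate}
\item[(i)] For one equation $w^2=f$, put $\delta_{ij}=\disc_{x_j}f$.
\item[(ii)] For two equations $w^2=f$ and $w'^2=f'$, put $\delta_{ij}=\Res_{x_j}(f,f')$.
\item[(iii)] For (2-13) and (2-4) with $\{i,j\}=\{1,2\}$, there are three equations linear in $x_j$. Eliminating $x_j$ gives a plane conic, and $\delta_{ij}$ is its discriminant.
\item[(iv)] For (1-8), the fibers of $\Sigma_{21}$ are intersections of two quadrics in the variables $(w_1,w_2,x_1)$, and $\delta_{21}$ is their discriminant.
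\end{enumerate}
The discriminants in (iii) and (iv) are even in $y_i$, so they are forms in $x_i$. For diagonal equations they are, up to constants,
\[
c_1c_2c_3\prod_{k<l}\Res_{x_j}(f_k,f_l)
\quad\text{and}\quad
(c_1c_2)^6(\disc_{x_1}f_1)^2(\disc_{x_1}f_2)^2\Res_{x_1}(f_1,f_2),
\]
where $c_3=1$ and $f_3=\ell_j$ for (2-4). In all four cases, the fiber over a root of $\delta_{ij}$ is singular.

Let $t_i$ be the product of the $t_{\alpha i}$ over all triples. For $\{i,j,k\}=\{1,2,3\}$ put
\[
d_i=\disc(t_i\ell_i),\qquad r_i=\Res(\delta_{ij},\delta_{ik}),\qquad s_{ij}=\Res(t_i,\delta_{ij}),
\]
omitting $\ell_i$ when there is no single in direction $i$.

For (1-2) and (3-1) we need one more polynomial. Let $I$ be the variety of all $(v,x,[\mu])$ such that the three forms of the pairs vanish at $x\in P$ and $\sum\mu_\alpha\,df_\alpha(x)=0$. These are six linear conditions on $v$. They are independent unless only one $\mu_\alpha$ is nonzero, and that locus has dimension $\dim V-2$. So $I$ is irreducible of dimension $\dim V-1$. Let $\Delta$ be an equation of its image cycle in $V$. Its degree in one form is the number of ramification points of a general pencil on the curve cut out by the other two. By Riemann--Hurwitz this is $8+2\cdot16=40$ for (1-2), and $-2+2\cdot2=2$ for (3-1).

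The products in Table \ref{units} are semi-invariants of $H$. The \emph{weight} of such a product lists its degrees in the individual forms, computed on diagonal equations for the special types. Forms that are permuted by $H$ share one entry. The entry $t_i$ is the degree in each $t_{\alpha i}$, and $\ell$ is the degree in each $\ell_i$. For the Galois types, $f$ is the degree in the form of each pair. For the special types, $c$, $f$ and $g$ are the degrees in each $c_k$, $f_k$ and $g_j$. The entries follow from the formulas above and the classical degrees of resultants and discriminants. For example, for (0-2) the form $\delta_{31}$ has degree $12$ in $x_3$ and degree $6$ in $f$, so $r_3$ has weight $72$.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l|c}
Type&Entries&Semi-invariants and weights&Exponents&$N$\\ \hline
(0-1), (2-9), (4-1)&$t_1$&$d_1d_2d_3\ (6)$&$1$&12\\ \hline
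(1-6)&$f,t_1,t_3$&$s_{12}s_{21}\ (8,4,0)$, \ $d_1d_2\ (0,2,0)$,&$3,6,4$&48\\
&&$d_3\ (0,0,6)$&&\\ \hline
(3-3)&$f,t_1,t_3$&$s_{12}s_{21}\ (4,2,0)$, \ $d_1d_2\ (0,2,0)$,&$3,3,2$&24\\
&&$d_3\ (0,0,6)$&&\\ \hline
(2-6)&$f,t_1,\ell,t_2$&$r_1\ (4,0,0,0)$, \ $d_1\ (0,2,2,0)$,&$1,2,2,0$&8\\
&&$d_2d_3\ (0,0,0,2)$, \ $s_{12}s_{13}\ (2,4,0,0)$&&\\ \hline
(3-1)&$f,t_1,\ell$&$\Delta\ (2,0,0)$, \ $d_1d_2d_3\ (0,2,2)$,&$1,1,0$&4\\
&&$r_1r_2r_3\ (2,0,2)$&&\\ \hline
(0-2)&$f$&$r_3\ (72)$&$1$&144\\ \hline
(2-10)&$f$&$r_3\ (8)$&$1$&16\\ \hline
(1-2)&$f$&$\Delta\ (40)$, \ $r_1r_2r_3\ (16)$&$1,-2$&16\\ \hline
(3-6)&$f$&$r_1r_2r_3\ (4)$&$1$&8\\ \hline
(2-13)&$c,f,t_1,t_3$&$Q\ (4,0,0,0)$, \ $R\ (0,2,0,0)$,&$1,1,1,1$&12\\
&&$s_{12}s_{21}\ (2,4,6,0)$, \ $d_3\ (0,0,0,6)$&&\\ \hline
(2-4)&$c,f,\ell,g$&$Q\ (2,0,0,0)$, \ $R\ (0,2,2,0)$,&$4,2,1,2$&24\\
&&$r_1r_2\ (4,8,4,8)$, \ $r_3\ (0,0,2,2)$&&\\ \hline
(1-8)&$c,f,\ell,g$&$Q\ (2,0,0,0)$, \ $R\ (0,2,4,0)$,&$18,18,1$&144\\
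&&$r_2\ (36,36,0,72)$&&
\end{tabular}
\medskip
\caption{The product $\Theta$ of the semi-invariants, raised to the listed exponents, has weight $(N/2,\dots,N/2)$.}\label{units}
\end{table}

\begin{prop}\label{nonvanishing}
The polynomials in Table \ref{units} have no zeros on $V^\circ$.
\end{prop}

\begin{proof}
For $Q$ and $R$ this is the inclusion $V^\circ\subset V'$. If $d_i(v)=0$, the branch divisor is not reduced and $Z_v$ is not normal. For the other polynomials we use that $V^\circ$ is open. It suffices to find a singularity excluded by Lemma \ref{forbidden} when $v$ is general in a component of the zero locus.

At a general point of $I$, all $\mu_\alpha$ are nonzero and the three divisors are simply tangent. Eliminating two coordinates leaves an equation $\sum\mu_\alpha w_\alpha^2=z^2+\cdots$, which is a node. This handles $\Delta$.

Now suppose that $r_i$ or $s_{ij}$ vanishes, and put the common root at $x_i=0$. We claim that $\Sigma_{ij}$ has a smooth point over it at which $x_i=ab$ in local coordinates. In cases (i) and (ii), the root comes from a point where $f=\partial_{x_j}f=0$, or where $f=f'=0$. For a fixed point these are linear conditions on the forms, and their general solution has the required property. In cases (iii) and (iv), the other argument of the resultant can be translated freely along the $x_i$-line. So we may take $S_v$ general. Then all critical points of $x_i$ are nondegenerate, and the roots of $\delta_{ij}$ avoid $\ell_i=0$. Indeed, these are open conditions. They hold for general diagonal equations, where the critical points come from simple tangencies and transverse crossings of the branch curves. This proves the claim.

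The forms that do not enter the resultant are general, so the remaining equations are \'etale at the points we now consider. If $r_i=0$, we obtain a node $ab=a'b'$. If $s_{ij}=0$, choose $x_k$ at a root of the $k$-th factor of the triple concerned. We obtain a trident $w^2=abx_k$, at which the $j$-th factor is nonzero.

It remains to divide by the stabilizer in $T$. At most three of the variables $w,y$ vanish at these points, except at a node where both $\delta$'s are of kind (ii). There the four vanishing variables are the coordinates of the node. By \eqref{four}, the stabilizer is trivial or acts on the node by $-1$. So Lemma \ref{forbidden} applies.
\end{proof}

\begin{prop}\label{boundary}
For type {\rm(0-2)}, the polynomial $r_3$ is irreducible and defines the only divisor in $V\setminus V^\circ$. For type {\rm(1-8)}, this complement contains exactly three prime divisors, the zero sets of $Q$, $R$ and $r_2$.
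\end{prop}

\begin{proof}
Put $i=3$ and $i=2$, respectively. For $v\in V'$, the threefold $Z_v$ is the fiber product of the two genus one fibrations $\Sigma_{ij}$ and $\Sigma_{ik}$. For (1-8), near $\ell_2=0$, we take the product over the $y_2$-line and divide by the involution that negates $y_2$ and the $w$'s. This involution is free on $\Sigma_{21}$, because $R\ne0$.

Outside codimension two in $V'$, both surfaces have at worst nodes. This is the usual incidence count: a singular point imposes one condition, and a degenerate Hessian a second. Suppose also that $r_i(v)\ne0$, so the two fibrations have disjoint critical values. Resolve the nodes simultaneously over a finite cover of a neighborhood of $v$. The fiber product of the resolved surfaces is smooth. The resolutions can be chosen compatibly with the involution. Indeed, at a fixed node of $\Sigma_{23}$ the family is $w^2-y_2^2=x_3^2-t^2$, and $(w,y_2)\mapsto(-w,-y_2)$ preserves both small resolutions. We obtain a smooth framed family whose general member lies in $\cN$. Hence $v\in V^\circ$.

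The resultants $Q$ and $R$ are irreducible. For fixed $x_i$, away from $\ell_2=0$, the condition that both fibers over $x_i$ be singular is irreducible of codimension two. These loci sweep out the zero set of $r_i$ up to codimension two, so that set is irreducible. For (0-2), the general $\delta_{3j}$ has simple roots. Moving a root of $\delta_{31}$ across a root of $\delta_{32}$ by a general family of projective transformations gives a simple zero of $r_3$. So $r_3$ is reduced.
\end{proof}

\subsection{Picard groups}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Since $V$ is an affine space, $\Pic[V/H]$ is the character group of $H$. The group $\Pic(M_X)$ is its quotient by the characters of the invariant divisors in $V\setminus V^\circ$. So it is finitely generated.

Characters are trivial on special linear and unipotent subgroups, and invariant under the permutations in $H$. From the generators of $H$, the rational characters are therefore exactly the weight vectors, with the entries listed in Table \ref{units}. In every row except the last, the listed weights span this space. By Proposition \ref{nonvanishing}, $\Pic(M_X)$ is then finite. For (1-8), the space has dimension four and the three weights are independent. By Proposition \ref{boundary}, the rank is one.
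\end{proof}

\subsection{Hodge bundles}

\begin{proof}[Proof of Theorem \ref{B}(3)]
Let $\omega_i=x_{i0}\,dx_{i1}-x_{i1}\,dx_{i0}$. Let $\Omega_v$ be the residue of $\omega_1\wedge\omega_2\wedge\omega_3\wedge\bigwedge dw_\alpha$ along the equations of $Z_v$. It has degree zero for $T$, and by \eqref{four} $T$ acts freely in codimension one. So it generates the canonical sheaf of $Z_v$ for $v\in V^\circ$, and pulls back to a volume form on each crepant resolution. For diagonal equations $c_\alpha w_\alpha^2=f_\alpha$ we have
\[
\Omega_v^{\otimes2}=\frac{(\omega_1\wedge\omega_2\wedge\omega_3)^{\otimes2}}{\prod_\alpha4c_\alpha f_\alpha}.
\]
The product $\Theta$ of Table \ref{units} has degree $N/2$ in each form and each $c_k$. Hence $\Theta\,\Omega^{\otimes N}$ is invariant under the identity component of $H$. By Proposition \ref{nonvanishing} it has no zeros or poles on $V^\circ$. Every $N$ divides $144$, and we put
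\begin{equation}\label{sigma}
\sigma=\Theta^{144/N}\,\Omega^{\otimes144}.
\end{equation}

We must check invariance under permutations. They change $\Theta$ and $\Omega$ at most by signs, so only $N=16,48,144$ need attention. Type (1-8) has no nontrivial permutations. In the other four cases, the resultants whose arguments get exchanged are resultants of forms of even degree, so no sign arises from them. There remains $\Delta$ for (1-2). A transposition fixes the points with $f_{13}=f_{23}$ and $f_{12}$ symmetric. At a general such point $\Delta\ne0$, by Bertini's theorem. So its sign is $+1$.

Thus $\sigma$ trivializes $\lambda^{144}$ on $M_X$. For (0-2), Proposition \ref{boundary} shows that every unit on $V^\circ$ is a constant times a power of $r_3$. If $\lambda^k$ is trivial, it follows that $k/2$ is a multiple of $72$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for simply connected $X$]
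The section $\sigma$ pulls back to a trivialization on $\Nfr$. A threefold may have infinitely many framings, so we first show that they give finitely many values of $\sigma$.

Let $U$ be a chart of $M_{\Xb}$, with geometric generic fiber $W$. Its field of definition is abstractly isomorphic to $\C$. Every lift of $W$ to $\cN$ is a generic point of $\cN$. So all the lifts factor through one fixed chart of $\Nfr$. Each lift thus comes with an ample class $L$ on $W$ for which $L^3$ and the $L^2D_i$ have fixed values.

By Szendr\H{o}i \cite[Corollary 4.5]{Sz}, a Calabi--Yau threefold has only finitely many ample classes with bounded $L^3$, up to automorphisms. For each $L$ there are finitely many integral nef classes of given degree. So the lifts form finitely many orbits under the automorphisms of $W$. These act on $H^0(K_W)$ through a finite group \cite[Theorem 14.10]{Ue}. Hence the values of $\sigma$ form a finite set
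\[
\{\sigma_1,\dots,\sigma_m\}\subset H^0(K_W)^{\otimes144}.
\]

Choose a normal finite cover $U'\to U$ over whose function field a framing giving each $\sigma_j$ is defined. Then $\sigma_j$ is a rational section of $\lambda^{144}$ on $U'$, and the corresponding classes $D_i$ extend over the smooth locus of $U'$. Given a prime divisor of $U'$, take a general curve transverse to it and apply Proposition \ref{limit}. The families $\cW$ and $\cW'$ are isomorphic in codimension one, so they have the same Hodge bundle. Since $\cW'$ is framed, $\sigma_j$ has order zero along the divisor.

The product $\sigma_1\cdots\sigma_m$ is Galois invariant. It is therefore a nowhere vanishing section of $\lambda^{144m}$ on $U$. Its definition involves no choices, so these sections glue over $M_{\Xb}$.
\end{proof}

\subsection{The remaining 21 types}\label{covers}
Now let $X$ be of any type, and let $G'\subset G$ be generated by the elements that have fixed points. Then $G/G'$ acts freely on $Y/G'$. So $\Xb$ has an \'etale cover $\Xb'$ that is a crepant resolution of $Y/G'$. There are three cases.

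\emph{Fixed curves in at least two directions.} The transformations of $\C^3$ that lift elements of $G'$ and have fixed points generate all three period lattices. So $Y/G'$ is one of the simply connected orbifolds; see \cite[\S1.5]{DW}. The universal cover of any $W$ in $M_{\Xb}$ lies in $M_{\Xb'}$ and has the same volume forms as $W$. The trivialization on $M_{\Xb'}$ is invariant under all isomorphisms, so it induces one on $M_{\Xb}$.

\emph{Fixed curves in one direction.} Here $\Xb'$ is the product of a Kummer surface and an elliptic curve. By the Beauville--Bogomolov theorem, any $W$ in $M_{\Xb}$ has universal cover $S\times\C$, with $S$ a K3 surface. Divide by the subgroup of $\pi_1(W)$ that acts trivially on $H^2(S,\Z)$. This gives a canonical presentation $W=(S\times E)/\Gamma$, which varies in families. The group $\Gamma$ is a quotient of $G/G'$. Each $\iota\in\Gamma$ that acts by $-1$ on $H^0(K_E)$ has fixed points on $E$. It is therefore a free involution of $S$.

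By \cite{Bor,Pap}, the Hodge bundle has finite order on the moduli of K3 surfaces with a free involution. So for some $n>0$ there is a generator $\Phi(S,\iota)$ of $H^0(K_S)^{\otimes12n}$, natural in families. Let $\eta^{24}(E)\in H^0(K_E)^{\otimes12}$ be the modular discriminant. Then
\[
\prod_\iota\Phi(S,\iota)\otimes\eta^{24}(E)^{\otimes n}
\]
trivializes a power of $\lambda$.

\emph{No fixed points.} Any $W$ in $M_{\Xb}$ is a quotient of $\C^3$. The translations in $\pi_1(W)$ define a torus, in which the eigenlines of $(\Z/2)^2$ give three elliptic curves. As in \cite{DMS}, the product of their modular discriminants trivializes $\lambda^{12}$.

Finally, if $s$ trivializes $\lambda^k$, then $-\frac1k\log\|s\|^2$, taken with the Hodge norm, is a global potential for the Weil--Petersson form. This completes the proof of Theorem \ref{A}. \qed

\section{Open problems}\label{open}

It is asked in \cite{DMS} whether the Hodge bundle has finite order in general. The following example shows that some hypothesis is needed. It rests on Benoist's computation of discriminants \cite{Ben}; see \cite{DiL} for the Picard groups of moduli of complete intersections.

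\begin{prop}
For smooth intersections of a quadric and a quartic in $\PP^5$, the real Chern class of $\lambda$ is nonzero. So $\lambda$ has infinite order, and the Weil--Petersson form has no global potential.
\end{prop}

\begin{proof}
Let $B\subset\PP^{20}\times\PP^{125}$ parametrize the pairs of equations with smooth three-dimensional intersection. Adjunction gives $\lambda=\cO(1,1)|_B$. By \cite{Ben}, the complement of $B$ is an irreducible hypersurface of bidegree
\[
\Big(4\sum_{k=1}^5k\,3^{5-k},\ 2\sum_{k=1}^5k\,3^{k-1}\Big)=(716,1094).
\]
Its class spans the kernel of restriction to $H^2(B,\mathbb R)$, and it is not proportional to $(1,1)$.
\end{proof}

Several questions remain. The exponent $144$ is proved on $M_X$; on $M_{\Xb}$ our argument gives $144m$, and we have not bounded $m$. Can one take $m=1$? We have determined all the divisors in $V\setminus V^\circ$ only for two types. Doing so for the others would give the torsion of $\Pic(M_X)$. We have also not computed Picard groups for the types that are not simply connected. Finally, does Theorem \ref{A} hold for Calabi--Yau resolutions of torus quotients with other point groups?

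\begin{thebibliography}{GHKSST}

\bibitem[Ben]{Ben} O.~Benoist, \emph{Degr\'es d'homog\'en\'eit\'e de l'ensemble des intersections compl\`etes singuli\`eres}, Ann. Inst. Fourier 62 (2012).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BGR]{BGR} M.~Blaszczyk, S.~Groot Nibbelink, F.~Ruehle, \emph{Gauged linear sigma models for toroidal orbifold resolutions}, JHEP 05 (2012) 053.

\bibitem[Bor]{Bor} R.~Borcherds, \emph{The moduli space of Enriques surfaces and the fake monster Lie superalgebra}, Topology 35 (1996).

\bibitem[DiL]{DiL} A.~Di Lorenzo, \emph{Intersection theory on moduli of smooth complete intersections}, Math. Z. 304 (2023).

\bibitem[DMS]{DMS} R.~Donagi, M.~Macerato, E.~Sharpe, \emph{On the global moduli of Calabi--Yau threefolds}, Asian J. Math. 26 (2022), 585--612; arXiv:1707.05322.

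\bibitem[DW]{DW} R.~Donagi, K.~Wendland, \emph{On orbifolds and free fermion constructions}, J. Geom. Phys. 59 (2009), 942--968.

\bibitem[FRTV]{FRTV} M.~Fischer, M.~Ratz, J.~Torrado, P.~Vaudrevange, \emph{Classification of symmetric toroidal orbifolds}, JHEP 01 (2013) 084.

\bibitem[Fuj]{Fuj} O.~Fujino, \emph{On Kawamata's theorem}, in Classification of Algebraic Varieties, Eur. Math. Soc., 2011.

\bibitem[GHKSST]{GHKSST} J.~Gomis, P.-S.~Hsin, Z.~Komargodski, A.~Schwimmer, N.~Seiberg, S.~Theisen, \emph{Anomalies, conformal manifolds, and spheres}, JHEP 03 (2016) 022.

\bibitem[HK]{HK} K.~Hashimoto, A.~Kanazawa, \emph{Calabi--Yau threefolds of type K (I): classification}, Int. Math. Res. Not. (2017).

\bibitem[KMY]{KMY} S.~Kawaguchi, S.~Mukai, K.-I.~Yoshikawa, \emph{Resultants and the Borcherds $\Phi$-function}, arXiv:1308.6454.

\bibitem[Kod]{Kod} K.~Kodaira, \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. 85 (1963).

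\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989).

\bibitem[MY]{MY} S.~Ma, K.-I.~Yoshikawa, \emph{K3 surfaces with involution, equivariant analytic torsion, and automorphic forms on the moduli space IV}, arXiv:1506.00437.

\bibitem[Pap]{Pap} G.~Pappas, \emph{Grothendieck--Riemann--Roch and the moduli of Enriques surfaces}, arXiv:math/0701546.

\bibitem[Par]{Par} R.~Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. 417 (1991).

\bibitem[Sch]{Sch} C.~Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. 197 (1988).

\bibitem[Sh]{Sh} E.~Sharpe, \emph{An overview of Bagger--Witten line bundles}, arXiv:2412.09198.

\bibitem[Sz]{Sz} B.~Szendr\H{o}i, \emph{Some finiteness results for Calabi--Yau threefolds}, arXiv:alg-geom/9708011.

\bibitem[Ue]{Ue} K.~Ueno, \emph{Classification Theory of Algebraic Varieties and Compact Complex Spaces}, Lecture Notes in Math. 439, Springer, 1975.

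\bibitem[W1]{W1} P.~M.~H.~Wilson, \emph{The K\"ahler cone on Calabi--Yau threefolds}, Invent. Math. 107 (1992); erratum, 114 (1993).

\bibitem[W2]{W2} P.~M.~H.~Wilson, \emph{Symplectic deformations of Calabi--Yau threefolds}, J. Differential Geom. 45 (1997), 611--637.

\bibitem[W3]{W3} P.~M.~H.~Wilson, \emph{Flops, Type III contractions and Gromov--Witten invariants on Calabi--Yau threefolds}, arXiv:alg-geom/9707008.

\end{thebibliography}

\end{document}
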